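\documentclass[leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{pro}[theo]{Proposition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rem}[theo]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\e}{\varepsilon}
\newcommand{\hO}{\widehat\Omega}
\newcommand{\tO}{\widetilde\Omega}
\newcommand{\tS}{\widetilde S}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cR}{\mathcal R}
\newcommand{\cV}{\mathcal V}

\begin{document}

\title{\bf Uniqueness, existence and growth rate for steps of arbitrary shape pinned at screw dislocations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study plane curves that move by forced mean curvature and whose end points are attached to finitely many points. These curves are the steps of a crystal growing from screw dislocations. Forcadel, Imbert and Monneau treated one curve which is a graph in polar coordinates, and left general shapes open. We show that the level-set equation can have several solutions, even for one dislocation and smooth embedded initial curves. Our main result is that a single condition, which forbids nucleation at the dislocations, restores the comparison principle. This holds for any number of dislocations, of any strengths, and for steps of any shape. The Cauchy problem is then well posed, and its solution is the limit of the usual Neumann models as the cores shrink to points. As an application we prove predictions of Burton, Cabrera and Frank on the growth rate. In particular, two distant dislocations of opposite signs make the crystal grow strictly faster than a single one.
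\end{abstract}

\section{Introduction}

We consider families of plane curves whose end points are held at distinct points $a_1,\dots,a_N$ and whose normal velocity is
\begin{equation}\label{law}
V_n=c+\kappa ,
\end{equation}
with $\kappa$ the curvature and $c\in\R$ a constant. The points are screw dislocations of strengths $m_j\in\Z\setminus\{0\}$, and the curves are called steps. Steps may collide with each other and may run into dislocations. Set
\[
A=\{a_1,\dots,a_N\},\qquad \Omega=\R^2\setminus A,\qquad \Theta(X)=\sum_j m_j\arg(X-a_j).
\]
The steps are the lines $\{U\in2\pi\Z\}$ of a multivalued function $U=u+\Theta$, where $u$ is single-valued. The law \eqref{law} becomes
\begin{equation}\label{eq}
U_t=F(DU,D^2U):=c|DU|+\widehat{DU}^{\perp}\cdot D^2U\,\widehat{DU}^{\perp},\qquad t>0,\ X\in\Omega .
\end{equation}
We show that \eqref{eq} does not determine the motion, we find a condition at the dislocations which does, and we study the resulting growth rate.

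\subsection{Motivations and known results}

\paragraph{Crystal growth.} The law \eqref{law} comes from the theory of Burton, Cabrera and Frank \cite{BCF}, in which dislocations are points. Much of that theory concerns their interaction. It predicts that a tight group of dislocations acts like one dislocation carrying the total strength, and that the most active group sets the growth rate. It also predicts that two dislocations of opposite signs are inactive when they are closer than $2/c$, but outgrow a single dislocation when they are far apart.

\paragraph{Dislocations with a core.} Most rigorous results remove a disc around each $a_j$ and impose a Neumann condition on a bounded domain. Smooth spirals in an annulus are studied in \cite{GIK}, and spirals outside a disc in \cite{LS}. Level-set methods \cite{CGG,ES} were adapted to spirals by Smereka \cite{Sm} and Ohtsuka \cite{Oh}. Ohtsuka proved that the Neumann problem for \eqref{eq} is well posed; see also \cite{GNO}. This model has been used to test the predictions of \cite{BCF} numerically \cite{OTG1,OTG2}. Mitake and Tran \cite{MT} proved that it has a growth rate and that close opposite pairs are inactive, a fact announced earlier by Ohtsuka. They point out that the acceleration caused by a distant opposite pair had not been proved. Their gradient estimate requires cores that are not too small.

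\paragraph{Point dislocations.} Forcadel, Imbert and Monneau \cite{FIM1} treated one point dislocation in the whole plane, for solutions of the form $U=\theta+\bar u(t,r)$. They proved a comparison principle with no condition at the origin, and in \cite{FIM2} they constructed the steadily rotating spiral. Their proof needs $U_\theta\ne0$. In Open question B of \cite{FIM1} they ask about existence and uniqueness for general curves, where the gradient of $U$ may degenerate at the origin. They also describe their aim as understanding the limit of the Neumann problem when the core shrinks and the outer boundary recedes. Curves with fixed end points have been considered in \cite{Zh,HRR}, and through obstacle problems in \cite{GTZ,BGM}. We know of no comparison principle for \eqref{eq} beyond the polar graphs of \cite{FIM1}.

\paragraph{Main new ideas.} We measure the distance between level sets in a complete metric, equal to $|dX|/|X-a_j|$ near $a_j$. This distance decays at most exponentially, as long as the two sets do not reach a dislocation from a common direction. Here we use the logarithmic coordinates and the favourable drift found in \cite{FIM1}. The use of a conformal distance goes back to Ilmanen's avoidance principle; see \cite[Appendix C]{CCMS} and, for weak flows with forcing, \cite{HW}.

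The real difficulty is that this distance says nothing about two points which approach a dislocation in the same direction but at different scales. We exclude such points by a topological argument. The set that comes closer to the dislocation must extend outwards in every half-plane. A winding number then traps the other set in a cone of opening less than $\pi$, where it cannot survive.

This argument compares the two sets at different times, so it cannot simply be iterated. We therefore study the first contact time as a function of a time shift, and show that it is infinite.

\subsection{The geometric formulation}

\paragraph{Blowing up the dislocations.} Let $(r,\theta)$ be polar coordinates centred at $a_j$. We add to $\Omega$ a circle $\{r=0\}$ at each dislocation. The union of these circles is denoted by $S$, and $\hO=\Omega\cup S$. A point of $S$ is a direction in which a step can leave a dislocation. Every branch of $\Theta$ is smooth up to $S$. A function $u_0$ is an \emph{admissible datum} if it is continuous on $\hO$ and uniformly continuous outside a bounded set.

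\paragraph{The pinning condition.} Inside $\Omega$, the equation prevents a local maximum of $U$ from rising. We ask for the same on $S$:
\begin{equation}\tag{P}\label{P}
\begin{gathered}
\text{if $g\in C^2$ and $U-g(t)$ has a local maximum}\\
\text{at $(t_0,X_0)\in(0,\infty)\times S$, then $g'(t_0)\le0$.}
\end{gathered}
\end{equation}
Sub-solutions with this property are called \emph{pinned}. For super-solutions we ask that $g'(t_0)\ge0$ at local minima. Geometrically, two steps attached to the same dislocation cannot let go of it by opening a new terrace at their common corner. For instance, if $c>0$, the straight steps $U=x_1+ct$, which cross the origin without noticing it, violate \eqref{P} in the direction $\theta=\pi$.

If $U=\theta+\bar u(t,r)$, then $U$ has no local extremum on $S$ and \eqref{P} is void. The solutions of \cite{FIM1} are therefore pinned.

\subsection{Main results}

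\paragraph{Comparison principle.} Our main result makes no assumption on the shape of the steps or on the gradient of $U$.

\begin{theo}[Comparison principle]\label{th:comp}
Let $u$ be a pinned sub-solution and $v$ a pinned super-solution of \eqref{eq}, in the sense of Definition~\ref{def}. If $u(0,\cdot)\le u_0\le v(0,\cdot)$ on $\hO$ for some admissible datum $u_0$, then $u\le v$ on $[0,\infty)\times\hO$.
\end{theo}

\paragraph{Existence theorem.} For small $\e>0$ let $\Omega_\e=B(0,1/\e)\setminus\bigcup_j\overline B(a_j,\e)$, with outer normal $\nu$. By \cite{Oh}, for every continuous initial datum there is a unique viscosity solution $u^\e\in C([0,\infty)\times\overline\Omega_\e)$ of \eqref{eq} in $\Omega_\e$ with $\partial_\nu U=0$ on $\partial\Omega_\e$.

\begin{theo}[The Cauchy problem and the limit of small cores]\label{th:ex}
For every admissible datum $u_0$ there is a unique pinned solution $u$ with $u(0,\cdot)=u_0$. It is continuous on $[0,\infty)\times\hO$, and uniformly continuous outside a bounded subset of the plane on each bounded time interval. If $u^\e(0,\cdot)=u_0$, then for all $T,L>0$,
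\[
\sup\big\{|u^\e-u|(t,X):\ t\le T,\ X\in\overline\Omega_\e,\ |X|\le L\big\}\to0\qquad\text{as }\e\to0 .
\]
\end{theo}

The motion of a step does not depend on how it is represented in a bounded region; see Remark~\ref{rem:geo}.

\paragraph{Non-uniqueness.} Some condition at the dislocations is necessary.

\begin{theo}[The equation alone is not enough]\label{th:non}
Let $N=1$, $a_1=0$, $m_1=1$ and $c>0$. There is a smooth bounded admissible datum $u_0$, vanishing near the origin, with the following properties. The gradient of $u_0+\theta$ never vanishes, and its level lines are embedded curves joining the origin to infinity. Equation \eqref{eq} has two distinct viscosity solutions in $C([0,\infty)\times\Omega)$ with this datum, both bounded on bounded time intervals.
\end{theo}

Theorems~\ref{th:comp}--\ref{th:non} answer Open question B of \cite{FIM1}.

\paragraph{Growth rate.} Let $c>0$. By scaling we take $c=1$. According to \cite{FIM2}, there are $\omega\in[\frac14,\frac12]$ and $\Phi\in C^\infty(0,\infty)$ such that $\theta+\omega t+\Phi(r)$ solves \eqref{eq} for one dislocation of strength $1$, and
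\begin{equation}\label{Phi}
-\tfrac12\le\Phi'\le-\omega .
\end{equation}
Numerically, $\omega\approx0.331$.

\begin{theo}[Predictions of Burton, Cabrera and Frank]\label{th:bcf}
Let $c=1$ and let $u$ be the pinned solution with a bounded admissible datum. The limit $\lambda=\lim_{t\to\infty}t^{-1}\sup_\Omega u(t,\cdot)$ exists, is non-negative, and does not depend on the datum.
\begin{itemize}
\item[(i)] If $\oint d\Theta\neq0$ along some closed curve at distance more than $1$ from $A$, then $\lambda>0$. This is the case if $\sum_j m_j\ne0$.
\item[(ii)] For all $n,\eta>0$ there are $a,D>0$ with the following property. Assume that $\sum_j|m_j|\le n$ and that $A$ is covered by discs $B(P_k,a)$ whose centres are at least $D$ apart. If $M_k$ is the total strength in the $k$-th disc, then
\[
\big|\lambda-\omega\max_k|M_k|\big|\le\eta .
\]
\item[(iii)] Let $N=2$ and $m_1=-m_2=1$. Then $\lambda=0$ if and only if $|a_1-a_2|\le2$. Moreover $\lambda>\omega$ whenever $|a_1-a_2|>2/\omega$, and $\lambda\to\omega$ as $|a_1-a_2|\to\infty$.
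\end{itemize}
\end{theo}

The existence of $\lambda$ and the inactivity of close pairs follow the arguments used in \cite{MT} for positive cores. The inequality $\lambda>\omega$ settles the point raised in \cite{MT}, in the setting of point dislocations in the plane.

\paragraph{Open questions.} Condition \eqref{P} selects the limit of the Neumann models. We do not know whether another condition, which would let steps pass through dislocations, also gives a well-posed problem. Our distance estimate uses isotropy, and we do not treat anisotropic laws. We have no characterization of the inactive configurations for general $N$.

\paragraph{Organization of the article.} Section~\ref{s:pre} contains the definitions and two barrier lemmas. The distance estimate is proved in Section~\ref{s:log} and the separation of directions in Section~\ref{s:dir}. Theorem~\ref{th:comp} is proved in Section~\ref{s:comp}, Theorems~\ref{th:ex} and~\ref{th:non} in Section~\ref{s:ex}, and Theorem~\ref{th:bcf} in Section~\ref{s:rate}. The proof of one barrier lemma is left to Appendix~\ref{app}.

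\paragraph{Notation.} We write $\hat p=p/|p|$, $p^\perp=(-p_2,p_1)$ and $F[\phi]=F(D\phi,D^2\phi)$. The semi-continuous envelopes of $F$ are $F^*$ and $F_*$. We identify $\R^2$ with $\mathbb C$. Capital letters $U,V,\dots$ stand for $u+\Theta,\ v+\Theta,\dots$

\section{Preliminaries}\label{s:pre}

\subsection{Viscosity solutions}

\begin{defi}[Pinned solutions]\label{def}
An upper semi-continuous function $u:[0,\infty)\times\Omega\to\R$, bounded on bounded sets, is a \emph{sub-solution} of \eqref{eq} if $\phi_t\le F^*(D\phi,D^2\phi)$ at every local maximum of $U-\phi$ in $(0,\infty)\times\Omega$, for every $\phi\in C^2$. We extend $u$ to $[0,\infty)\times S$ by its upper limit in $(t,X)$ from $[0,\infty)\times\Omega$. The sub-solution is \emph{pinned} if the extension satisfies \eqref{P}. Super-solutions are defined symmetrically, and a (pinned) \emph{solution} is both a (pinned) sub-solution and a (pinned) super-solution.
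\end{defi}

We treat the Neumann problem at the same time. For $\e>0$, an \emph{$\e$-sub-solution} is a sub-solution on $\overline\Omega_\e$ such that, at a maximum on $\partial\Omega_\e$, either the above inequality holds or $\partial_\nu\phi\le0$. A \emph{$0$-sub-solution} is a pinned sub-solution.

We use three standard facts \cite{CIL,Gi,GS}.
\begin{itemize}
\item The change $(u,\Theta,c)\to(-u,-\Theta,-c)$ exchanges sub- and super-solutions. Each statement on sub-solutions therefore has a counterpart for super-solutions.
\item The viscosity inequalities remain true at a point $(t_0,X_0)$ which is an extremum only among times $t\le t_0$.
\item If $U$ is a sub-solution of the equation, or of the Neumann problem, then so is the characteristic function of $\{U\ge\ell\}$.
\end{itemize}

\subsection{Level sets and two distances}

Fix $r_*\le\frac12$ such that the discs $B(a_j,3r_*)$ are disjoint. The function $U$ is single-valued on the covering surface
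\[
\tO=\{(X,\vartheta)\in\hO\times\R:\ e^{i\vartheta}=e^{i\Theta(X)}\},\qquad U=u+\vartheta .
\]
Let $\tS$ and $\tO_\e$ be the parts above $S$ and $\overline\Omega_\e$, and set $\tO_0=\tO$. Above $\{r\le2r_*\}$ the surface is a union of \emph{half-strips} $[0,2r_*]\times\R$, with coordinates $(r,\theta)$. We keep the letters $X,Y$ for points of $\tO$.

Given an $\e$-sub-solution $u$, an $\e$-super-solution $v$ and levels $\ell,\ell'$, we always write
\[
E_t=\{X\in\tO_\e:U(t,X)\ge\ell\},\qquad G_t=\{X\in\tO_\e:V(t,X)\le\ell'\}.
\]
The corresponding sets $E,G$ are closed in space-time. For bounded times and above bounded subsets of the plane,
\begin{equation}\label{cpt}
\vartheta\text{ is bounded below on $E$ and bounded above on $G$.}
\end{equation}
This gives compactness for pairs of nearby points of $E$ and $G$.

Let $\rho>0$ be smooth on $\Omega$, equal to $r$ for $r\le2r_*$ and to $1$ outside a bounded set. The \emph{logarithmic distance} $d$ on $\tO\setminus\tS$ is given by the metric $|dX|^2/\rho^2$. Near a dislocation this metric is $dx^2+d\theta^2$, where $x=\log r$. In these coordinates, with $p=(U_x,U_\theta)$, Equation \eqref{eq} reads
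\begin{equation}\label{logeq}
U_t=e^{-2x}\big(\hat p^\perp\cdot D^2_{(x,\theta)}U\,\hat p^\perp+p_1\big)+ce^{-x}|p| .
\end{equation}
We fix $\delta_*<\log2$ such that $d^2$ is smooth on $\{d\le\delta_*\}$. When we write $d(E_t,G_s)$, points of $\tS$ are ignored.

We also fix a smaller metric, equal to $dr^2+d\theta^2$ for $r\le r_*$ and to the previous one for $r\ge2r_*$. It defines a distance $\hat d\le d$ on the whole of $\tO$. A datum $u_0$ is admissible exactly when $U_0$ is uniformly continuous for $\hat d$.

From now on $\e\in[0,\e_0]$, where $\e_0\le r_*$ is small and depends only on $A$.

\subsection{Two barrier lemmas}

The first lemma is the only place where \eqref{P} is used. It is proved in Appendix~\ref{app}.

\begin{lem}[No nucleation]\label{l:nuc}
For every $\delta>0$ there are $h,\e_1>0$ such that every $\e$-sub-solution with $0\le\e\le\e_1$ satisfies
\begin{equation}\label{nuc}
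U(t',X)\le\max_{\hat d(X,Y)\le\delta}U(t,Y)\qquad\text{for }X\in\tO_\e,\quad t\le t'\le t+h .
\end{equation}
In particular, $E_{t'}$ lies within $\hat d$-distance $\delta$ of $E_t$.
\end{lem}

The second lemma is a comparison with shrinking discs. Set $R=1/(2|c|+2)$.

\begin{lem}[Shrinking discs]\label{l:disc}
Let $f(X)=|X-P|$ with $P\in\R^2$. Let $O$ be a relatively open subset of $\tO_\e\setminus\tS$ on which $0<f<2R$. If $\e>0$, assume that $\partial_\nu f<0$ at the points of $O$ above $\partial\Omega_\e$. Let $z\in E_t\cap O$ and $0<\sigma\le t$. If the set
\[
\{(t',X):\ t-\sigma\le t'\le t,\ X\in E_{t'}\cap O,\ f(X)\ge f(z)\}
\]
is compact, then some $X\in E_{t-\sigma}\cap O$ satisfies $f(X)\ge f(z)+\sigma$.
\end{lem}

\begin{proof}
Maximize $f(X)+t'$ on this set. The maximum is at least $f(z)+t$, so it is unchanged if we drop the constraint $f(X)\ge f(z)$. Suppose it is reached at a time $t'>t-\sigma$. Then $\phi=-f-t'$ is a test function for the characteristic function of $E$, and the Neumann alternative is excluded. Hence $-1\le c-1/f$, which contradicts $1/f>|c|+1$. So the maximum is reached at time $t-\sigma$.
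\end{proof}

\section{Propagation of the logarithmic distance}\label{s:log}

\begin{pro}[Distance estimate]\label{p:log}
There is $K>0$, depending only on $c$ and $A$, with the following property. Assume that $d(E_{t_1},G_{s_1})\ge\delta$, where $0<\delta\le\delta_*$. If $\e=0$, assume also that
\begin{equation}\label{trace}
E_{t_1+t}\cap G_{s_1+t}\cap\tS=\emptyset\qquad\text{for }0\le t\le T .
\end{equation}
Then $d(E_{t_1+t},G_{s_1+t})\ge\delta e^{-Kt}$ for $0\le t<T$.
\end{pro}

\begin{proof}
We may take $t_1=s_1=0$. Let $\Lambda\ge0$ be smooth on $\Omega$, equal to $-\log r$ for $r\le2r_*$ and to $\log|X|$ for large $|X|$. Suppose that the conclusion fails. For some $\gamma>0$ and all small $\alpha>0$, the function
\[
\Psi(t,X,Y)=\tfrac14e^{4Kt}d(X,Y)^4+\alpha\Lambda(X)+\alpha\Lambda(Y)+\frac\gamma{T-t}
\]
then takes a value below $\delta^4/4$ on $\{t<T,\ X\in E_t,\ Y\in G_t\}$. By \eqref{cpt} it has a minimum on this set. At a minimum point we have $t>0$ and $d=d(X,Y)<\delta$.

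\paragraph{Viscosity inequalities.} The function $\chi_E(t,X)+\chi_G(t,Y)-\Psi$ has a local maximum at this point. Suppose that $\e>0$ and that $X$ or $Y$ is on the boundary. Then $\partial_\nu\Lambda>0$ there, and $\partial_\nu d^4\ge0$ in the corresponding variable. Indeed, the boundary of a core is straight in the coordinates $(x,\theta)$, and the outer boundary is convex. The Neumann alternatives are thus excluded. The theorem on sums (see \cite{CIL}, and \cite{GS} for boundary points) gives
\begin{equation}\label{sums}
\frac\gamma{T^2}+Ke^{4Kt}d^4\le c\big(|D_X\Psi|-|D_Y\Psi|\big)+D^2\Psi\,(\tau_1,\tau_2)\cdot(\tau_1,\tau_2)
\end{equation}
for some unit vectors $\tau_1,\tau_2$. If neither gradient vanishes, \eqref{sums} holds for all unit vectors $\tau_1\perp D_X\Psi$ and $\tau_2\perp D_Y\Psi$. We now let $\alpha\to0$ along a sequence, which we may assume to fall into one of three cases.

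\paragraph{Case 1: $d\to0$.} The points stay away from $A$. This is clear if $\e>0$, and it follows from \eqref{cpt} and \eqref{trace} if $\e=0$. So the first and second space derivatives of $\Psi$ tend to $0$, which contradicts \eqref{sums}.

\paragraph{Case 2: $d\ge\delta_1>0$ and $X$ is at distance at least $r_*$ from $A$.} In this region the metric is uniformly smooth and the derivatives of $\Lambda$ are bounded. We have $|D_Xd|=1/\rho(X)$ and $|D_Yd|=1/\rho(Y)$. Hence the first term on the right of \eqref{sums} is at most $C_0e^{4Kt}d^4+O(\alpha)$.

The function $d^2$ is smooth and vanishes to second order on the diagonal. Consequently $|D_Xd^2+D_Yd^2|\le Cd^2$, and
\[
D^2(d^2)\,(\tau_1,\tau_2)\cdot(\tau_1,\tau_2)\le C\big(|\tau_1-\tau_2|^2+d^2\big).
\]
Since $|D_Xd^2|\ge d/C$, we can choose the signs so that $|\tau_1-\tau_2|\le Cd+O(\alpha)$. Moreover $Dd\cdot(\tau_1,\tau_2)=O(\alpha)$. So the second term is also at most $C_0e^{4Kt}d^4+O(\alpha)$. The constant $C_0$ depends only on $c$ and $A$, and we get a contradiction if $K\ge2C_0$.

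\paragraph{Case 3: $d\ge\delta_1>0$ and $r(X)\le r_*$.} We apply the theorem on sums to \eqref{logeq} instead. Let $\xi=(x,\theta)$ and $\zeta=(y,\theta')$ be the coordinates of $X$ and $Y$, so that $d=|\xi-\zeta|$. Set
\[
a=e^{-x},\qquad b=e^{-y},\qquad n=\frac{\xi-\zeta}d,\qquad k=e^{4Kt}d^3 .
\]
The two gradients are $p=kn-\alpha e_1$ and $q=kn+\alpha e_1$. With $w=a\hat p^\perp-b\hat q^\perp$, we obtain
\[
\frac\gamma{T^2}+Kkd\le\frac kd\big(|w|^2+2(n\cdot w)^2\big)+\big(a^2p_1-b^2q_1\big)+c\big(a|p|-b|q|\big).
\]
Since $d\ge\delta_1$, we have $w=(a-b)n^\perp+O(\alpha)(a+b)$. For small $\alpha$ the first term is therefore at most
\[
\frac{3k}{2d}(a-b)^2+\frac\alpha2(a^2+b^2).
\]
The logarithmic mean is at most the arithmetic mean, which gives $(x-y)(a^2-b^2)\le-2(a-b)^2$. So the second term is at most
\[
-\frac{2k}d(a-b)^2-\alpha(a^2+b^2).
\]
The third term is at most $|c|k|a-b|+|c|\alpha(a+b)$. Adding these bounds and completing the squares, we find
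\[
\frac\gamma{T^2}+Kkd\le\frac{c^2}2kd+c^2\alpha .
\]
This is false for small $\alpha$ if $K\ge c^2/2$.
\end{proof}

\section{Separation of directions at a dislocation}\label{s:dir}

The next result is the key step. The angle it provides depends neither on $\e$ nor on the length $\sigma$ of the time intervals.

\begin{pro}[Separation of directions]\label{p:dir}
For $0<\delta\le\delta_*$ and $\sigma>0$ there is $r_1=r_1(\delta,\sigma)>0$, independent of $\e$, with the following property. Let $t,s\ge\sigma$ and assume that
\[
d(E_{t'},G_{s'})\ge\delta\qquad\text{for all }t'\in[t-\sigma,t],\ s'\in[s-\sigma,s].
\]
If $z\in E_t$ and $w\in G_s$ lie in the same half-strip and $0<r(z),r(w)\le r_1$, then $|\theta(z)-\theta(w)|>\delta/10$.
\end{pro}

\begin{proof}
Place the origin at the dislocation and set
\[
\beta=\frac\delta{10},\qquad r_0=\min\Big(r_*,R\sin\beta,\frac\sigma3\Big),\qquad r_1=\frac13r_0\sin\beta .
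\]
We work in $\Sigma=\{r>0,\ \e\le r\le r_0\}$, drawn in the Euclidean plane with $\theta$ horizontal and $x=\log r$ vertical. Let $\cE$ and $\cG$ be the intersections of $\Sigma$ with $\bigcup_{t'}E_{t'}$ and $\bigcup_{s'}G_{s'}$, the unions being taken over the two time intervals. These sets are closed in $\Sigma$ and at least $\delta$ apart.

Suppose that $|\theta(z)-\theta(w)|\le\beta$. Then $r(z)\ne r(w)$. The roles of $E$ and $G$ are symmetric, so we may assume that $r(z)<r(w)$ and $\theta(z)=0$.

\paragraph{Step 1: $\cE$ extends outwards in every half-plane.} For $|\varphi|\le\pi/2$ let $f(X)=|X+Re^{i\varphi}|$ and
\[
H_\varphi=\{X\in\Sigma:\ f>R,\ |\theta-\varphi|<\pi\}.
\]
The condition $f>R$ means $\cos(\theta-\varphi)>-r/(2R)$. Hence
\begin{equation}\label{Hphi}
z\in H_\varphi\subset\{|\theta-\varphi|<\tfrac\pi2+\beta\}.
\end{equation}
On $H_\varphi$ we have $2rf\,\partial_rf=r^2+f^2-R^2>0$, which is the sign required in Lemma~\ref{l:disc}.

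Let $O$ be the component containing $z$ of $\{X\in H_\varphi:\operatorname{dist}(X,\cE)<\delta/4\}$. We claim that $O$ meets $\{r=r_0\}$. Suppose not. The set $\cE\cap O\cap\{f\ge f(z)\}$ is closed in $\Sigma$, and $r\ge f(z)-R>0$ on it, so it is compact. Lemma~\ref{l:disc} then gives a point of $O$ where $f\ge f(z)+\sigma$. This is impossible, because $f$ oscillates by at most $2r_0<\sigma$ on $\Sigma$.

Hence there is a path $\gamma_\varphi$ in $H_\varphi$, from $z$ to $\{r=r_0\}$, which stays within $\delta/4$ of $\cE$. In particular,
\begin{equation}\label{seg}
\text{$\gamma_\varphi$ misses every horizontal segment of half-length $5\beta$ centred on $\cG$.}
\end{equation}

\paragraph{Step 2: two nearby paths enclose $w$.} Let $\Gamma_{\varphi,\varphi'}$ be the loop which follows $\gamma_\varphi$, then a segment of $\{r=r_0\}$, then $\gamma_{\varphi'}$ backwards.

By \eqref{Hphi} and \eqref{seg}, the path $\gamma_{\pi/2}$ misses the horizontal half-line to the left of $w$, and $\gamma_{-\pi/2}$ misses the one to the right. Both paths start below the horizontal line through $w$ and end above it. So $\Gamma_{-\pi/2,\pi/2}$ has winding number $\pm1$ about $w$.

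These winding numbers add up under subdivision of $[-\pi/2,\pi/2]$. There are therefore $\varphi<\varphi'\le\varphi+\beta$ such that $\Gamma=\Gamma_{\varphi,\varphi'}$ has non-zero winding number about $w$.

\paragraph{Step 3: the enclosed part of $\cG$ cannot survive.} Let $O'$ be the set of points off $\Gamma$ about which $\Gamma$ has non-zero winding number. It is bounded and open, it contains $w$, and $\partial O'\subset\Gamma$. It lies in the interior of the convex hull of $\Gamma$, hence in
\[
\{\e<r<r_0,\ |\theta-\varphi|<\tfrac\pi2+2\beta\}.
\]
By \eqref{seg}, if a point of $\cG$ lies in $O'$, then so does the horizontal segment of half-length $5\beta$ centred at it. Therefore $|\theta-\varphi|\le\frac\pi2-\beta$ on $\cG\cap O'$.

Now let $f(X)=|X-Re^{i\varphi}|$. Expanding $f^2$ gives
\begin{equation}\label{cone}
f\le R-\tfrac12r\sin\beta\qquad\text{if }|\theta-\varphi|\le\tfrac\pi2-\beta\text{ and }r\le R\sin\beta .
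\end{equation}
A limit of points of $\cG\cap O'$ which is not in $O'$ belongs to $\cG\cap\Gamma$, hence to $\{r=r_0\}$. At such a point
\[
f\le R-\tfrac12r_0\sin\beta<R-r_1\le f(w).
\]
So $\cG\cap O'\cap\{f\ge f(w)\}$ is compact. Lemma~\ref{l:disc}, applied to $G$, gives a point of $O'$ where $f\ge f(w)+\sigma$. This is again impossible.
\end{proof}

\section{The comparison principle}\label{s:comp}

In this section $\e=0$. For $\eta\ge0$ we write $E^\eta=\{U\ge\ell-\eta\}$ and $G^\eta=\{V\le\ell'+\eta\}$.

\begin{theo}[Avoidance]\label{th:av}
If $\hat d(E^{\eta_0}_0,G^{\eta_0}_0)>0$ for some $\eta_0>0$, then $E_t\cap G_t=\emptyset$ for all $t\ge0$.
\end{theo}

\begin{proof}
By Lemma~\ref{l:nuc} there are $\tau>0$ and $\delta_0\in(0,\delta_*]$ such that
\begin{equation}\label{init}
\hat d(E^{\eta_0}_t,G^{\eta_0}_s)\ge\delta_0\qquad\text{for }t,s\in[0,2\tau].
\end{equation}
For $|h|\le\tau$ we define the first contact time
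\[
T(h)=\inf\{s\ge\tau:\ E_{s+h}\cap G_s\cap\tS\ne\emptyset\}.
\]
By \eqref{cpt}, the function $T$ is lower semi-continuous and the infimum is attained when finite. By \eqref{init}, $T>\tau$. In view of Proposition~\ref{p:log}, it suffices to show that $T(0)=\infty$.

Suppose that $T(0)<\infty$. Let $h_0$ be the \emph{smallest} minimizer of $T$ on $[-\tau/2,\tau/2]$. Set $s_0=T(h_0)$, $t_0=s_0+h_0$ and $\delta=\delta_0e^{-K(s_0+1)}$. The set of pairs of times
\[
\cR=\big\{(s+h,s):\ |h|<\tau,\ \tau<s<\min(T(h),s_0+1)\big\}
\]
is open.

\paragraph{Step 1: separation in $\cR$.} Assume that $[t-2\sigma,t]\times[s-2\sigma,s]\subset\cR$. We claim that if $z\in E_t$ and $w\in G_s$ lie in the same half-strip, possibly on $\tS$, then
\begin{equation}\label{sep}
r(z),r(w)<r_1(\delta,\sigma)\quad\Longrightarrow\quad|\theta(z)-\theta(w)|\ge\delta/10 .
\end{equation}
Let $Q\subset\cR$ be a closed rectangle which contains the given one in its interior. The segments of slope $1$ joining the line $\{s=\tau\}$ to the points of $Q$ form a compact set. For $(t',s')$ in this set, $E_{t'}\cap G_{s'}\cap\tS$ is empty. By \eqref{cpt} and compactness, the same is true of $E^\eta$ and $G^\eta$ for some $\eta\in(0,\eta_0]$.

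Proposition~\ref{p:log} and \eqref{init} now give $d(E^\eta_{t'},G^\eta_{s'})\ge\delta$ in the interior of $Q$. So Proposition~\ref{p:dir} applies to $E^\eta$ and $G^\eta$ at all pairs of times close to $(t,s)$. Since $U$ and $V$ are defined on $\tS$ as upper and lower limits, $(t,z)$ and $(s,w)$ are limits of points of $E^\eta$ and $G^\eta$ with $r>0$. This proves \eqref{sep}.

\paragraph{Step 2: the contact at $(t_0,s_0)$ is a limit of earlier contacts.} Let $X_0\in E_{t_0}\cap G_{s_0}\cap\tS$. Suppose that $\cR$ contains $(t_0-3\sigma,t_0)\times(s_0-3\sigma,s_0)$ for some $\sigma>0$. Then \eqref{sep} holds at $(t_0-\mu,s_0-\mu)$, with this same $\sigma$, for all small $\mu>0$. But by Lemma~\ref{l:nuc}, both $E_{t_0-\mu}$ and $G_{s_0-\mu}$ contain points tending to $X_0$ as $\mu\to0$. This is a contradiction.

Hence there are pairs $(t_k',s_k')\notin\cR$ which tend to $(t_0,s_0)$, with $t_k'<t_0$ and $s_k'<s_0$. Put $h_k=t_k'-s_k'$, $s_k=T(h_k)$ and $t_k=s_k+h_k$. For large $k$ we have $s_k\le s_k'$. Since $T$ is lower semi-continuous, we obtain
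\[
t_k<t_0,\qquad s_k<s_0,\qquad(t_k,s_k)\to(t_0,s_0).
\]

\paragraph{Step 3: conclusion.} Choose $X_k\in E_{t_k}\cap G_{s_k}\cap\tS$. By \eqref{cpt} we may assume that $X_k\to X_*\in E_{t_0}\cap G_{s_0}\cap\tS$.

At every point of the open set $\cR$, \eqref{sep} holds for some $\sigma$. It shows that the points of $E$ and of $G$ on $\tS$ are at least $\delta/10$ apart, whatever $\sigma$ is. For large $k$, the points $X_k$ and $X_*$ are closer than that. So neither $(t_k,s_0)$ nor $(t_0,s_k)$ belongs to $\cR$, which means that
\[
T(t_k-s_0)\le s_0\qquad\text{and}\qquad T(t_0-s_k)\le s_k<s_0 .
\]
The shifts $t_k-s_0$ tend to $h_0$ strictly from below, and the shifts $t_0-s_k$ tend to $h_0$ strictly from above. If $h_0<\tau/2$, the second inequality contradicts the minimality of $T(h_0)$. If $h_0=\tau/2$, the first contradicts the choice of the smallest minimizer.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:comp}]
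Suppose that $\ell:=U(t,X)>V(t,X)=:\ell'$ at some point. Let $\eta_0=(\ell-\ell')/3$. Then $E_0^{\eta_0}\subset\{U_0\ge\ell-\eta_0\}$ and $G_0^{\eta_0}\subset\{U_0\le\ell'+\eta_0\}$. These two sets are at positive $\hat d$-distance, because $U_0$ is uniformly continuous. Theorem~\ref{th:av} then contradicts $X\in E_t\cap G_t$.
\end{proof}

\begin{rem}[The motion is geometric]\label{rem:geo}
Let $u,v$ be pinned solutions whose admissible data agree outside a bounded set and satisfy $\{U_0>0\}=\{V_0>0\}$ in $\tO$. By \eqref{cpt} and uniform continuity, Theorem~\ref{th:av} applies with $\ell'=0$ and any $\ell>0$. Exchanging $u$ and $v$, we get $\{U(t,\cdot)>0\}=\{V(t,\cdot)>0\}$ for all $t$. The same holds for the sets where the functions are negative.
\end{rem}

\section{Construction of solutions}\label{s:ex}

\subsection{The limit of small cores}

\begin{proof}[Proof of Theorem~\ref{th:ex}]
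Fix $\eta,T>0$. For any level $\ell$, let $E=\{U^\e\ge\ell+\eta\}$ and $G=\{U^\e\le\ell\}$. The constants below do not depend on $\ell$, nor on $\e$ provided it is small enough in terms of $\eta$.

By Lemma~\ref{l:nuc} and the uniform continuity of $U_0$, there are $\tau>0$ and $\delta_0\in(0,\delta_*]$ such that $\hat d(E_t,G_s)\ge\delta_0$ for $t,s\le2\tau$. For $\e>0$, Proposition~\ref{p:log} needs no further assumption. It gives
\[
d(E_t,G_s)\ge\delta:=\delta_0e^{-KT}\qquad\text{for }t,s\le T,\ |t-s|\le\tau .
\]
We then apply Proposition~\ref{p:dir} with $\sigma=\tau/2$. Outside $\{r\le r_1/2\}$ the two metrics are equivalent. So there is $\delta'>0$ such that $\hat d(E_t,G_s)\ge\delta'$ for $t,s\le T$ and $|t-s|\le\tau/2$. In other words,
\[
|U^\e(t,X)-U^\e(s,Y)|<\eta\qquad\text{if }t,s\le T,\quad|t-s|\le\tfrac\tau2,\quad\hat d(X,Y)<\delta' .
\]

It follows that the half-relaxed limits $\overline u$ and $\underline u$ of $u^\e$, taken in $[0,\infty)\times\hO$, are finite and equal to $u_0$ at $t=0$. They are uniformly continuous for $\hat d$ on bounded time intervals. By stability, they are respectively a sub- and a super-solution in $\Omega$.

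The estimate above also shows that $\overline u$ inherits \eqref{nuc}. This implies \eqref{P}. Indeed, suppose that $\overline U-g(t)$ has a local maximum at $(t_0,X_0)$ and $g'(t_0)>0$. Then $\overline U(t,\cdot)<\overline U(t_0,X_0)$ on a fixed closed ball around $X_0$, for all $t<t_0$ close to $t_0$. This contradicts \eqref{nuc}. In the same way, $\underline u$ is pinned.

Theorem~\ref{th:comp} gives $\overline u\le\underline u$. Hence $u^\e$ converges locally uniformly to a pinned solution. Uniqueness also follows from Theorem~\ref{th:comp}.
\end{proof}

\subsection{A second solution}

\begin{proof}[Proof of Theorem~\ref{th:non}]
We make a step run into the origin, and then release it. Here $\tO=\{(r,\theta):r\ge0,\ \theta\in\R\}$.

\paragraph{Step 1: the datum.} Let $t_1$ be the time $h$ given by Lemma~\ref{l:nuc} for $\delta=\min(r_*,\pi/16)$. Let $D_t$ be the closed disc of radius $2/c+ct/2$ centred at the point $r=2/c+ct_1/2$, $\theta=-3\pi/4$. It first touches the origin at time $t_1$. In the plane, $D_0$ is disjoint from the sector $\{|\theta|\le\pi/4\}$.

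Choose a smooth function $\varrho(r,\theta)$, $2\pi$-periodic in $\theta$, with $\varrho_r>0$ and $\varrho\ge2$ on $D_0$. We require that $\varrho=r$ for small $r$, for large $r$, and for $|\theta|\le\pi/4$. Let $g$ be smooth, equal to $0$ on $[0,1]$ and to $2\pi$ on $[2,\infty)$. We take $u_0=g(\varrho)$. Since $(\varrho,\theta)$ are coordinates, the level lines of $U_0=\theta+g(\varrho)$ have the required properties.

Let $u$ be the pinned solution. We have $U_0\ge1$ on $D_0$, and the discs $D_t$ expand more slowly than \eqref{law} prescribes. So $U(t,\cdot)\ge1$ on $D_t$ for $t<t_1$. By continuity, $U(t_1,\cdot)\ge1$ at the point $\theta=-3\pi/4$ of $\tS$. By Lemma~\ref{l:nuc}, $U(t_1,\cdot)$ is negative at the point $\theta=-\pi/8$ of $\tS$ and positive at the point $\theta=\pi/8$.

Let $\beta=\pi/16$ and $\varphi=-5\pi/16$. The sides of the sector
\[
\mathcal C=\{r\le r_0,\ |\theta-\varphi|\le\tfrac\pi2-\beta\}
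\]
are $\theta=-3\pi/4$ and $\theta=\pi/8$. We choose $\sigma>0$ and $r_0\le\min(r_*,R\sin\beta,\sigma/3)$ so small that, for $t_1\le t\le t_1+\sigma$,
\begin{equation}\label{signs}
U>0\text{ on the two sides of }\mathcal C,\qquad U<0\text{ on }\mathcal C\cap\{\theta=-\pi/8\}.
\end{equation}

\paragraph{Step 2: restarting.} Let $\zeta\ge0$ be a smooth function with compact support, equal to $1$ on $[0,1]$. Let $C>0$ satisfy $U(t_1,\cdot)+C>0$ on $\mathcal C$. For $t\ge t_1$, let $u^k$ be the pinned solution starting from $u(t_1,\cdot)+C\zeta(kr)$. Then $u\le u^k\le u+C\max\zeta$.

These data have a common modulus of continuity for $d$. We apply Proposition~\ref{p:log} to two different levels of $U^k$, for which \eqref{trace} holds trivially. It shows that the $U^k(t,\cdot)$ have a common modulus for $d$ on bounded time intervals. Lemma~\ref{l:nuc} then gives a common modulus in time on compact subsets of $\Omega$.

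A subsequence therefore converges locally uniformly in $[t_1,\infty)\times\Omega$ to a solution $\tilde u$, and $\tilde u(t_1,\cdot)=u(t_1,\cdot)$ in $\Omega$. We set $\tilde u=u$ for $t\le t_1$. Then $\tilde u$ is a continuous viscosity solution with datum $u_0$. At time $t_1$ the inequalities hold because an extremum is in particular an extremum among earlier times.

\paragraph{Step 3: $\tilde u\ne u$.} Let $G=\{U^k\le0\}$ and $f=|X-Re^{i\varphi}|$. By \eqref{signs}, $G_t$ misses the sides of $\mathcal C$ for $t_1\le t\le t_1+\sigma$. At time $t_1$, it also misses $\mathcal C\cap\tS$. By \eqref{cone} there is $\mu<R$ such that $f\le\mu$ on $G_{t_1}\cap\mathcal C$ and on the outer arc of $\mathcal C$.

As long as $G_t$ misses $\mathcal C\cap\tS$, Lemma~\ref{l:disc} shows that $f\le\mu$ on $G_t\cap\mathcal C$, and hence that $r\ge R-\mu$ there. By Lemma~\ref{l:nuc}, there can thus be no first time at which $G_t$ meets $\mathcal C\cap\tS$.

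We now use Lemma~\ref{l:disc} on the whole interval $[t_1,t_1+\sigma]$. Since $f$ oscillates by less than $\sigma$, it gives $f\le R-\frac12r_0\sin\beta$ on $G_{t_1+\sigma}\cap\mathcal C$. So $U^k(t_1+\sigma,\cdot)>0$ on $\mathcal C\cap\{r<\frac12r_0\sin\beta\}$, for every $k$. In the limit $\tilde U\ge0$ on this set, and \eqref{signs} shows that $\tilde u\ne u$.
\end{proof}

\section{The growth rate}\label{s:rate}

We prove Theorem~\ref{th:bcf}. Here $c=1$. By Theorem~\ref{th:comp} we may assume that $u_0=0$.

\subsection{Existence of the rate, and activity}

The function $t\mapsto\sup_\Omega u(t,\cdot)$ is locally bounded by Theorem~\ref{th:ex} and subadditive by Theorem~\ref{th:comp}. So $\lambda$ exists.

Stationary barriers come from cuts. Let $\Theta_\Gamma$ be a branch of $\Theta$ on the complement of a system of cuts $\Gamma$. The function $-\Theta_\Gamma$ corresponds to a function $U$ which is locally constant off $\Gamma$. Its envelopes satisfy the pinning condition because they do not depend on time. If $\Gamma$ consists of disjoint half-lines, the upper envelope is a bounded pinned sub-solution, which we call $\underline u_*$. Hence $\lambda\ge0$. If $\Gamma$ consists of disjoint arcs of unit circles, and $U$ is larger on the side of the centre of each arc, the lower envelope is a pinned super-solution.

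To prove (i), we may assume that the closed curve $\gamma$ is smooth and parametrized by arc length. We orient it so that $\oint d\Theta\le-2\pi$. Choose $1<\varrho<\operatorname{dist}(\gamma,A)$. The discs of radius $\varrho$ centred at $\gamma((1-1/\varrho)t)$ avoid $A$, and their normal velocity is at most $1-1/\varrho$. So the minimum of $U$ on a continuous lift of these discs does not decrease. At each turn $\vartheta$ decreases by at least $2\pi$. Therefore $u=U-\vartheta$ grows at least linearly on the discs.

\subsection{Rotating barriers}

To a profile $\phi(r)$ we associate $y=-r^2\phi'/\sqrt{1+r^2\phi'^2}$, which satisfies $|y|<r$. Formula \eqref{polar} below becomes
\[
F[\pm\theta+\phi]=\cV[y]:=\frac{r-y'}{r\sqrt{r^2-y^2}} .
\]
Let $y_0$ correspond to $\Phi$, so that $\cV[y_0]=\omega$, and let $z=r^2/2-y_0$. By \eqref{Phi},
\[
0<y_0\le\frac{r^2}2,\qquad1-\frac{y_0^2}{r^2}\ge\frac4{4+r^2},\qquad z'=\omega r\sqrt{r^2-y_0^2},\qquad\frac{r^2}2-r\le z\le\frac{r^3}6 .
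\]

\begin{lem}[Profiles with vertical ends]\label{l:prof}
Let $0<\nu<\frac12$.
\begin{itemize}
\item[(a)] There is a smooth profile $\phi_-$ on an interval $(r_-,r_+)$, with $0<r_-<r_+<\infty$, such that $F[\pm\theta+\phi_-]\ge(1-2\nu)\omega$. Its derivative tends to $+\infty$ at $r_-$ and to $-\infty$ at $r_+$.
\item[(b)] There is a bounded, $C^1$ and piecewise $C^2$ profile $\phi_+$ on $(\bar r,\infty)$, with $0<\bar r<\frac12$, such that $F[\pm\theta+\phi_+]\le(1+2\nu)\omega$. It is constant for large $r$, and its derivative tends to $-\infty$ at $\bar r$.
\end{itemize}
\end{lem}

\begin{proof}
Fix $L>1$ with $\nu z(L)>L+1$, and let $b>0$ be small.

(a) Let $y=y_0+\nu z-b$. Then $-b\le y\le r^2/2-b$ and $y(L)>L$. Let $(r_-,r_+)$ be the component of $\{|y|<r\}$ which contains $1$. We have $r_->0$, $r_+<L$ and $y(r_\pm)=\pm r_\pm$, which gives the behaviour of $\phi_-'$. Moreover
\[
\cV[y]=(1-\nu)\,\omega\sqrt{\frac{r^2-y_0^2}{r^2-y^2}} .
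\]
Since $y\ge y_0-b$, we have $y_0^2-y^2\le2by_0\le br^2$. So $\cV[y]\ge(1-2\nu)\omega$ if $b$ is small.

(b) Let $y=y_0-\nu z+b$ between $\sqrt b$ and the next zero $r'<L$ of this function. On that interval $0\le y/r\le y_0/r+\sqrt b$. So for small $b$,
\[
\cV[y]=(1+\nu)\,\omega\sqrt{\frac{r^2-y_0^2}{r^2-y^2}}\le(1+2\nu)\omega .
\]
For $r>r'$ we set $y=0$. Then $\cV[y]=1/r<1/r'$, and $1/r'$ is at most the left limit of $\cV[y]$ at $r'$, because $y'\le0$ there.

For $r<\sqrt b$ we set $y=r^2/2+b'$, where $b'=b-(1+\nu)z(\sqrt b)\in[b/2,b]$. Then $y$ is continuous and $\cV[y]=0$, down to the radius $\bar r\in(b/2,2b)$ at which $y=r$. This zero of $r-y$ is simple, so $\phi_+$ is bounded.
\end{proof}

\subsection{Groups of dislocations}

We prove (ii). Let $M=\max_k|M_k|$ and let $\nu$ be small in terms of $n$ and $\eta$. We take $a<\min(r_-,\bar r)$ and $D$ large. Polar coordinates are now centred at $P_k$. On $\{a<r<D-a\}$, the function $\Theta-M_k\theta$ is single-valued.

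\paragraph{Lower bound.} We may assume that $M=|M_k|>0$. Let
\[
\underline U=M_k\theta+M\big((1-2\nu)\omega t+\phi_-(r)\big)
\]
on the closed annulus $r_-\le r\le r_+$, and $\underline U=-\infty$ elsewhere. No test function touches $\underline U$ from above on the two boundary circles, because the slope is infinite there. So $\max(\underline U-\Theta,\underline u_*)$ is a pinned sub-solution, bounded above at $t=0$. Hence $\lambda\ge(1-2\nu)\omega M$.

\paragraph{Upper bound.} Let $\mu=(1+2\nu)\omega M+\nu$. We first define a function $W$ outside the discs $B(P_k,\bar r)$, in such a way that $W-\Theta$ is single-valued and bounded.

For $\bar r\le r\le D/4$ we take $W=M_k\theta+|M_k|\phi_+(r)$, up to a constant. If $M_k=0$, we take instead a bounded non-increasing function of $r$, smooth for $r>\bar r$, constant for $r\ge1$ and with infinite slope at $\bar r$. In that case $F_*[W]=|W'|(1-1/r)\le0$ where $W'\ne0$, and $F_*[W]\le0$ elsewhere.

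Outside the discs $B(P_k,D/2)$ we take $W=\Theta$. On $\{D/4\le r\le D/2\}$, the first and second derivatives of $\Theta-M_k\theta$ are $O(n/D)$ and $O(n/D^2)$. After choosing the constant suitably, we can therefore interpolate with a cut-off so that $|DW|+|D^2W|\le Cn/D\le\nu$ outside the discs $B(P_k,D/4)$. Thus $\mu t+W$ is a super-solution.

In $B(P_k,\bar r)$ we use cuts along the curves $x_2-\sqrt{1-x_1^2}=\text{const}$, with the origin at $P_k$. The cut from $a_j$ goes to the left if $m_j>0$ and to the right if $m_j<0$. Then $\Theta-\Theta_\Gamma$ is locally a non-increasing function of $x_2-\sqrt{1-x_1^2}$, even if some cuts overlap. So it is a stationary super-solution.

Let $v=\mu t+W-\Theta$ outside the open discs $B(P_k,\bar r)$. Inside them, let $v$ be the lower envelope of $\mu t+C-\Theta_\Gamma$. For large $C$, the function $v$ is lower semi-continuous. No test function touches it from below on the circles $r=\bar r$, because the slope is infinite there. So $v$ is a pinned super-solution, and $v-\mu t$ is bounded. Hence $\lambda\le\mu$, which completes the proof of (ii).

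\subsection{The opposite pair}

We prove (iii). If $|a_1-a_2|\le2$, the two points are joined by two arcs of unit circles which are mirror images of each other. For one of these cuts, $U$ is larger on the side of the centre. This gives a bounded pinned super-solution, so $\lambda=0$. If $|a_1-a_2|>2$, we apply (i) to the circle of radius $|a_1-a_2|/2$ around $a_1$. The limit $\lambda\to\omega$ follows from (ii).

It remains to show that $\lambda>\omega$ when $a_1=(l,0)$, $a_2=(-l,0)$ and $l\omega>1$. The function $\Theta$ is even in $x_1$, modulo $2\pi$. We construct a sub-solution in $H=\{x_1\ge0\}$ and reflect it. We use polar coordinates centred at $a_1$. On $H\cap\{r>l\}$ we can take $|\theta|<\pi$, so that $W=\theta+\Phi(r)$ is single-valued there.

Let $s_0=\Phi(2l)-\pi-1$, and choose $L>2l+1$ with $\Phi(L-1)+\pi<s_0-1$. Then
\[
W>s_0+1\quad\text{for }l<r\le2l,\qquad W<s_0-1\quad\text{for }r\ge L-1 .
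\]

\paragraph{Step 1: a faster spiral in a bounded region.} On $(0,L]$ let $y=y_0-\nu\zeta$, where $\zeta=r^3e^{L^2r}$. For small $\nu$ we have $0\le y\le y_0$. By concavity and \eqref{Phi},
\[
\sqrt{r^2-y^2}\le\sqrt{r^2-y_0^2}+r|\Phi'|\,\nu\zeta\le\sqrt{r^2-y_0^2}+L\nu\zeta .
\]
Since $\zeta'\ge3r^2+L^2\zeta$, it follows that
\[
r-y'=\omega r\sqrt{r^2-y_0^2}+\nu\zeta'\ge\omega r\sqrt{r^2-y^2}+3\nu r^2 .
\]
Hence $\cV[y]\ge\mu:=\omega+3\nu$. Let $\phi$ be the corresponding profile with $\phi(0)=\Phi(0)$, and let $W_\nu=\theta+\phi(r)$. As $\nu\to0$, $\phi\to\Phi$ in $C^1([0,L])$.

\paragraph{Step 2: gluing.} Let $g$ be smooth, with $g'\ge1$, $g(s)=s$ for $s\ge s_0$, and $g(s)=s-2$ for $s\le s_0-1$. On $H\setminus\{a_1\}$ we set
\[
\underline U=\mu t+
\begin{cases}
W_\nu&\text{if }r\le2l,\\
\max\big(g(W_\nu),\ \frac\mu\omega W-1\big)&\text{if }2l\le r\le L,\\
\frac\mu\omega W-1&\text{if }r\ge L.
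\end{cases}
\]
For small $\nu$, the maximum equals $W_\nu$ near $r=2l$ and $\frac\mu\omega W-1$ near $r=L$. The equation is geometric, so $F[g(W_\nu)]=g'F[W_\nu]\ge\mu$ and $F[\frac\mu\omega W]=\mu$. Thus $\underline U$ is a sub-solution in the interior of $H\setminus\{a_1\}$.

On the line $x_1=0$ we have $r\cos\theta=-l$. By \eqref{Phi},
\[
\partial_{x_1}W=\frac{l|\Phi'|-\sin\theta}r\ge\frac{l\omega-1}r>0 .
\]
For small $\nu$ we also have $\partial_{x_1}W_\nu>0$ on this line, for $r\le L$. So the even extension of $\underline U$ cannot be touched from above on the line.

The pinning condition is void, because $\underline U$ is strictly monotone along $S$. Finally, $\underline U-\Theta$ is bounded above at $t=0$. Theorem~\ref{th:comp} gives $\lambda\ge\mu>\omega$. \qed

\appendix

\section{Appendix: proof of the no nucleation lemma}\label{app}

In polar coordinates, with $Q=\sqrt{\phi_\theta^2+r^2\phi_r^2}$, we have
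\begin{equation}\label{polar}
F[\phi]=\frac{cQ}r+\frac{\phi_r}r\Big(1+\frac{\phi_\theta^2}{Q^2}\Big)+\frac{\phi_\theta^2\phi_{rr}-2\phi_r\phi_\theta\phi_{r\theta}+\phi_r^2\phi_{\theta\theta}}{Q^2}.
\end{equation}
It was observed in \cite{FIM1} that for polar graphs the equation contains a boundary condition. We need the following local form of this fact.

\begin{lem}[Non-degenerate contact points]\label{l:emb}
Let $u$ be a sub-solution in $\Omega$ and let $\phi$ be $C^2$ in $(t,r,\theta)$ up to $r=0$. If $U-\phi$ has a local maximum at a point of $(0,\infty)\times S$ where $\phi_\theta\ne0$, then $2\phi_r+c|\phi_\theta|\ge0$ at that point.
\end{lem}

\begin{proof}
We may assume that the maximum is strict. Let $\phi^\alpha=\phi-\alpha\log r$. Since $U$ is defined on $S$ as an upper limit, $U-\phi^\alpha$ has local maxima with $r>0$ which converge to the given point as $\alpha\to0$. At these points $Q\to|\phi_\theta|\neq0$. So \eqref{polar} gives
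\[
\phi_t\le F[\phi^\alpha]=\frac1r\big(2\phi_r+c|\phi_\theta|+o(1)\big)-\frac\alpha{r^2}\big(1+o(1)\big).
\]
If $2\phi_r+c|\phi_\theta|<0$, the right-hand side tends to $-\infty$, which is absurd.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l:nuc}]
We may assume that $\delta\le r_*$ and that the starting time is $0$. Let $X_0\in\tO_\e$.

\paragraph{Step 1: local maxima do not rise.} If $U-g(t)$ has a local maximum at any point of $(0,\infty)\times\tO_\e$, then $g'\le0$ there. At interior points this follows from the equation. On $\tS$ it is \eqref{P}.

Suppose that $\e>0$ and that the point is $(t_b,r_b,\theta_b)$, in polar coordinates centred on the corresponding boundary circle. We add to $g$ the function
\[
(t-t_b)^2+(r-r_b)^4+(\theta-\theta_b)^4\pm\alpha r ,
\]
with the sign that makes its normal derivative positive. The equation then holds at a nearby maximum, and we let $\alpha\to0$.

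\paragraph{Step 2: a barrier.} We construct a function $\psi_0$ and constants $b,M>0$ with the following properties, for $\e\le\e_1(\delta)$. The constants take only two pairs of values, which depend on $\delta$ but not on $X_0$ or $\e$.
\begin{itemize}
\item $\psi_0(X_0)\le0$, and $\{\psi_0\le2b\}$ is compact and within $\hat d$-distance $\delta$ of $X_0$.
\item In the shell $\{b/2\le\psi_0\le2b\}$ we have $D\psi_0\ne0$ and $F[\psi_0]\le M$ off $\tS$.
\item At boundary points of the shell, $\partial_\nu\psi_0>0$ if $\e>0$. If $\e=0$, then $\partial_\theta\psi_0\ne0$ and $2\partial_r\psi_0+c|\partial_\theta\psi_0|<0$.
\end{itemize}
Near a dislocation we take $b=\delta^2/16$ and
\[
\psi_0=(\theta-\theta(X_0))^2-\beta r+\gamma r^2,\qquad\beta=|c|+1 .
\]
For large $\gamma$, the set $\{\psi_0\le2b\}$ lies in $\{|\theta-\theta(X_0)|\le\delta/2,\ r\le\delta/4\}$. The only critical point of $\psi_0$ lies in $\{\psi_0<0\}$. The boundary inequalities hold if $\e\le\e_1<\beta/(2\gamma)$. By \eqref{polar}, $F[\psi_0]\to-\infty$ uniformly in the shell as $r\to0$, so $F[\psi_0]$ is bounded above there. This choice works when $r(X_0)\le\beta/\gamma$.

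For all other points we take $\psi_0=|X-X_0|^2$, with $b$ so small that $\{\psi_0\le2b\}$ avoids the cores and lies within $\hat d$-distance $\delta$ of $X_0$. On the outer circle $\partial_\nu\psi_0>0$ in the shell, by convexity.

\paragraph{Step 3: comparison.} Let $h_1=b/(2M)$, $\psi=\psi_0+Mt$ and $\mu=\max_{\{\psi_0\le2b\}}U(0,\cdot)$. For $\eta>0$ and $b\le s\le2b$, set
\[
Z=U-\frac\eta{h_1-t},\qquad m(s)=\max\{Z(t,X):\ 0\le t<h_1,\ \psi(t,X)\le s\}.
\]
We claim that $m(b)\le\mu$. Suppose that $m(b)>\mu$. Then $m(3b/2)>m(b)$. Otherwise a point realizing $m(b)$ would be a local maximum of $Z$ at a positive time, contrary to Step 1.

Choose $f\in C^2$ with $f=0$ on $(-\infty,b]$ and $f'>0$ on $(b,\infty)$, such that
\[
f(3b/2)<m(3b/2)-m(b),\qquad f(2b)>m(2b)-m(b).
\]
The maximum of $Z-f(\psi)$ on $\{0\le t<h_1,\ \psi\le2b\}$ then exceeds $m(b)$. It is therefore reached at a point where $t>0$ and $b<\psi<2b$. This point lies in the shell.

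Consider the test function $\phi=f(\psi)+\eta/(h_1-t)$. If the point is on $\tS$, then $\phi$ contradicts Lemma~\ref{l:emb}. Otherwise the Neumann alternative is excluded, and the equation gives
\[
Mf'(\psi)<\phi_t\le F[\phi]=f'(\psi)F[\psi_0]\le Mf'(\psi),
\]
which is absurd. This proves the claim.

We have $\psi(t,X_0)\le b$ for $t<h_1$. Letting $\eta\to0$, we get $U(t,X_0)\le\mu$ for $t<h_1$. This is \eqref{nuc}, with $h$ equal to half the smaller of the two values of $h_1$.
\end{proof}

\end{document}
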